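\documentclass[prd,aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Toroid Moment Splittings of Majorana Neutrinos through Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The transition toroid (anapole) moments of three Majorana neutrinos, and the
differences of their diagonal moments, are fixed by the mixing matrix and two
gauge-invariant splittings. These have been known in the Standard Model
through two loops. We show that, at order $G_F$ and to all orders in the
other couplings, each splitting is the high-momentum limit of the difference
between two lepton contributions to the running electric charge. We derive
the complete three-loop term, exact in the lepton masses and with the
hadronic part expressed through the hadronic vacuum polarization. The
leptonic four-loop term is obtained for hierarchical masses. With the
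corrections in $m_\ell^2/m_W^2$ included,
$T_e-T_\mu=5.792840(3)\times10^{-34}$~cm$^2$ and
$T_\mu-T_\tau=3.0683(2)\times10^{-34}$~cm$^2$. The error of the first number
is dominated by that of the Fermi constant.
\end{abstract}
\maketitle

\begin{center}{\bf I. INTRODUCTION}\end{center}

A Majorana neutrino has no charge and no diagonal magnetic or electric dipole
moment. Its static coupling to one photon is given by the anapole, or toroid
dipole moment (TDM)~\cite{Zeldovich,Kayser}. For relativistic neutrinos the
TDM is equivalent to the effective charge radius that is sought in scattering
experiments~\cite{Review}.

Dubovik and Kuznetsov~\cite{DK} calculated the TDM at one loop in the
Standard Model (SM), using the 't~Hooft--Feynman gauge. For flavor $\ell$
their result has the form
\begin{equation}
 T_\ell\simeq T_0\left[\ln\frac{m_W^2}{m_\ell^2}+{\rm const}\right],\qquad
 T_0=\frac{\sqrt2\,G_F}{12\pi^2}.
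 \label{oneloop}
\end{equation}
The constant is common to all flavors. In an amplitude it always comes with
$Z$ exchange, and it takes a convention to separate the two~\cite{Musolf}.
The usual convention is the pinch technique or the background field
method~\cite{Bernabeu}, in which general one-loop formulas for diagonal and
transition moments have recently been given~\cite{Ibarra}.

The differences between flavors need no such
convention~\cite{Sehgal,Botella}. The most accurate result known to us comes
from the effective theory of Hill and Tomalak~\cite{HT}. In the form given in
Eq.~(2.21) of Ref.~\cite{TMPP}, and with $\langle r^2\rangle=-6T$, it reads
\begin{equation}
 T_\ell-T_{\ell'}=T_0\ln\frac{m_{\ell'}^2}{m_\ell^2}
 \left[1+\frac{3\alpha(\mu)}{4\pi}+\dots\right].
 \label{twoloop}
\end{equation}
This two-loop formula leaves the scale $\mu$ undetermined. It contains no
hadronic effects and no terms of order $m_\ell^2/m_W^2$.

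Here we extend Eq.~(\ref{twoloop}) by two orders. Section II gives a
gauge-invariant definition of the TDM matrix. In Sec.~III its flavor-dependent
part is reduced, to all orders, to a vacuum polarization function. In Sec.~IV
we derive the three-loop term from a kernel in closed form, and extract the
four-loop term from the QED results of Refs.~\cite{BCKS,Sturm}. No new
four-loop integral is needed. Section V collects the results and their
limitations.

\begin{center}{\bf II. THE MATRIX OF TOROID DIPOLE MOMENTS}\end{center}

The TDM measures a contact interaction with an external current
$J^\mu$~\cite{Zeldovich,Gongora}. To preserve the full gauge symmetry, we
couple a conserved classical current to the hypercharge field,
\begin{equation}
 {\cal L}_J=-\frac{J^\mu B_\mu}{\cos\theta_W}
           =-J^\mu A_\mu+\tan\theta_W\,J^\mu Z_\mu .
 \label{source}
\end{equation}
Beyond tree level, $J$ is normalized so that its coupling to the on-shell
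photon field remains $-J\cdot A$. This is the classical counterpart of the
right-handed target used in Ref.~\cite{Bernabeu} to remove the $WW$ boxes.
Since $\int d^4x\,J\cdot B$ is gauge invariant, the on-shell neutrino
amplitude linear in $J$ is independent of the gauge in every order.

We assume three light neutrinos and neglect their masses in the loops, which
is an error of order $m_i^2/m_e^2$. Flavor and chirality are then conserved,
and the amplitude is that of
\begin{equation}
 {\cal L}_{\rm eff}=-e\sum_\ell J_\mu\,T_\ell(Q^2)\,n_\ell^\mu,\qquad
 n_\ell^\mu=\bar\nu_\ell\gamma^\mu P_L\nu_\ell .
 \label{def}
\end{equation}
Here $e>0$ is the on-shell charge, $Q^2=-q^2$, and $T_\ell\equiv T_\ell(0)$.
The normalization agrees with Eq.~(\ref{oneloop}). The flavor-independent part
of $T_\ell$ now includes tree-level $Z$ exchange and will not be needed.

Let $\nu_\ell=\sum_iK_{\ell i}P_LN_i$, where $K$ is unitary and $N_i$ are the
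Majorana mass eigenstates. The bilinear $\bar N_i\gamma^\mu\gamma_5N_j$ is
symmetric in $i,j$, and $\bar N_i\gamma^\mu N_j$ is antisymmetric. Hence
\begin{eqnarray}
 {\cal L}_{\rm eff}&=&\frac e2J_\mu\sum_{ij}\bar N_i\gamma^\mu
 \left(\gamma_5\,{\rm Re}\,{\cal T}_{ij}-i\,{\rm Im}\,{\cal T}_{ij}\right)N_j,
 \nonumber\\
 {\cal T}_{ij}&=&T_\mu\delta_{ij}+K^*_{ei}K_{ej}\,(T_e-T_\mu)
                 -K^*_{\tau i}K_{\tau j}\,(T_\mu-T_\tau).
 \label{matrix}
\end{eqnarray}
The toroid moments are ${\rm Re}\,{\cal T}_{ij}$, and
${\rm Im}\,{\cal T}_{ij}$ gives the transition charge radii. All transition
moments, and all differences of diagonal moments, are thus determined by $K$
and the two splittings.

\begin{center}
{\bf III. SOME ALL-ORDER PROPERTIES OF THE SPLITTINGS}
\end{center}

By ``order $G_F$'' we mean the leading term in the expansion in light masses
and momenta over $m_W$, with all orders in the gauge, top and Higgs couplings
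retained. We write $a=\alpha/\pi$, where $\alpha$ is the fine structure
constant, and use pole masses.

Integrate out $W$, $Z$, the Higgs boson and the top quark. The coefficients
of the dimension-six operators can be computed with the lepton Yukawa
couplings set to zero. They therefore respect the lepton flavor symmetry
$U(3)_L\times U(3)_R$, which the source (\ref{source}) also preserves. A
neutrino current is the sum of a singlet and an octet of $SU(3)_L$. Operators
containing the singlet, including the contact term with $J$, drop out of
$T_\ell-T_{\ell'}$. The octet can couple only to another neutrino current or
to the octet current of the left-handed charged leptons. Four-neutrino
operators and semileptonic charged-current operators contribute to
Eq.~(\ref{def}) only at order $G_F^2$.

A single operator remains. Up to a singlet it is
\begin{equation}
 -2\sqrt2\,G_F\sum_{\ell,\ell'}
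 (\bar\nu_\ell\gamma^\mu P_L\nu_{\ell'})(\bar\ell'\gamma_\mu P_L\ell),
 \label{fermi}
\end{equation}
with the currents normalized by their Ward identities. Its off-diagonal terms
describe muon decay, so its coefficient is the Fermi constant with no further
radiative correction. The same relation between diagonal and off-diagonal
couplings appears in Eq.~(16) of Ref.~\cite{HT}.

The low-energy theory, QED with QCD, conserves $C$. The axial part of
$\bar\ell\gamma_\mu P_L\ell$ therefore does not mix with one photon. The
diagonal terms of Eq.~(\ref{fermi}) act as a source
$-b_\ell^\mu\,\bar\ell\gamma_\mu\ell$ with $b_\ell=\sqrt2\,G_Fn_\ell$. Since
this current is conserved, the one-photon-irreducible action bilinear in
$b_\ell$ and $A$ has the form
\begin{equation}
 \frac{e}{8\pi^2}\int d^4x\;
 (\partial^\mu b_\ell^\nu-\partial^\nu b_\ell^\mu)\,P_\ell(Q^2)\,F_{\mu\nu}.
 \label{P}
\end{equation}
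Thus $aP_\ell$ is the sum of those photon self-energy graphs in which a
specified external vertex lies on a line of the lepton $\ell$. At one loop,
with cutoff $\Lambda$,
\begin{equation}
 P_\ell=\frac13\ln\frac{\Lambda^2}{m_\ell^2}-p\Bigl(\frac{Q^2}{m_\ell^2}\Bigr),
 \qquad
 p(t)=2\int_0^1dx\,x(1-x)\ln[1+t\,x(1-x)].
 \label{p}
\end{equation}
The field produced by the current obeys
$\partial_\mu F^{\mu\nu}=d(Q^2)J^\nu$, where $d=\alpha_{\rm eff}(Q^2)/\alpha$
and $d(0)=1$. Integrating Eq.~(\ref{P}) by parts and comparing with
Eq.~(\ref{def}), we find at order $G_F$
\begin{equation}
 T_\ell(Q^2)-T_{\ell'}(Q^2)=3T_0\,d(Q^2)\,[P_\ell(Q^2)-P_{\ell'}(Q^2)].
 \label{exact}
\end{equation}

A single $P_\ell$ needs a counterterm, because $\bar\ell\gamma^\nu\ell$ mixes
with $\partial_\mu F^{\mu\nu}$~\cite{CMW}. In minimal subtraction this
counterterm is independent of the masses. It is then the same for all leptons
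and cancels in Eq.~(\ref{exact}). In the same scheme, $P_\ell(Q^2)$ approaches
its massless value at large Euclidean $Q^2$, in every order, up to terms
$m^2/Q^2$ times logarithms~\cite{Weinberg}. The massless value does not depend
on $\ell$. Hence $P_\ell-P_{\ell'}\to0$ as $Q^2\to\infty$. With
$\Delta_\ell(Q^2)=P_\ell(0)-P_\ell(Q^2)$, this gives the sum rule
\begin{equation}
 T_\ell-T_{\ell'}=3T_0\lim_{Q^2\to\infty}
 \left[\Delta_\ell(Q^2)-\Delta_{\ell'}(Q^2)\right].
 \label{sumrule}
\end{equation}
In leptonic QED, $d^{-1}=1-a\sum_\ell\Delta_\ell$, so $a\Delta_\ell$ is the
share of the lepton $\ell$ in the running of $\alpha$. A connection between
the running of vector weak couplings and that of $\alpha$ is known from the
renormalization group~\cite{Erler,HT}. Equation~(\ref{sumrule}) also fixes the
nonlogarithmic terms.

\begin{center}{\bf IV. THREE- AND FOUR-LOOP RESULT}\end{center}

Put $L=\ln(m_{\ell'}^2/m_\ell^2)$. By Furry's theorem, an irreducible graph
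whose external vertices lie on different fermion loops needs at least three
internal photons. Through relative order $a^2$, both vertices therefore lie on
the same ``outer'' loop. There are then two kinds of graphs: those with no
inner fermion loop, and those with one internal photon that carries a vacuum
polarization insertion.

The graphs with no inner loop give
$\Delta_\ell\to\beta_q\ln(Q^2/m_\ell^2)+{\rm const}$, where
\begin{equation}
 \beta_q=\frac13+\frac a4-\frac{a^2}{32}-\frac{23a^3}{128}+\dots
 \label{quenched}
\end{equation}
These are the terms linear in $N$ in Eqs.~(24)--(27) of Ref.~\cite{BCKS}.
Their contribution to the limit in Eq.~(\ref{sumrule}) is $\beta_qL$.

We next calculate the graphs with one internal photon, for an arbitrary
propagator $d(Q^2)/Q^2$. We regulate the outer loop by Pauli--Villars fields
and cut off the photon line, in the same way for all flavors. The regulator
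terms then cancel in the difference. Since $P_\ell(0)$ is the coefficient of
$e^2F^2/16\pi^2$ in the Euclidean effective Lagrangian for a constant field,
there are two contributions. We write them in terms of
\[
 t=\frac{Q^2}{m^2}=\frac{y^2}{1-y}\quad(0\le y<1),\qquad
 I_N(t)=\int_0^1\frac{dx}{[1+t\,x(1-x)]^N},
\]
where $m=m_\ell$.

The first comes from the bare mass $m-\delta m$ in the one-loop logarithm and
equals $2\delta m/3m$. The on-shell self-energy contains the factor
$(2m-2p\cdot k/m)/(k^2+2p\cdot k)$. After Wick rotation, the angular average
of $-1/(k^2+2p\cdot k)$ is $(\sqrt{1+4/t}-1)/2m^2$. This gives the known
representation~\cite{Neubert}
\begin{equation}
 \frac{\delta m}{m}
 =\frac a4\int_0^\infty dt\left[\frac t2+\Bigl(1-\frac t2\Bigr)
   \sqrt{1+\frac4t}\,\right]d(Q^2)
 =\frac a4\int_0^\infty\frac{dt}{t}\,y(2+y)\,d(Q^2).
 \label{dm}
\end{equation}

The second is obtained by closing the photon line on the one-loop polarization
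tensor in the constant field. Only the $O(F^2)$ term averaged over directions
is needed, and it is known from QCD sum rules. For a quark of mass $m$, with
$\Pi_{\mu\nu}=(q_\mu q_\nu-q^2g_{\mu\nu})\Pi$, the gluon condensate term of the
vector correlator is~\cite{SVZ}
\[
 \Pi_{G^2}=\Bigl\langle\frac{\alpha_s}{\pi}G^2\Bigr\rangle
 \frac{3I_2-2I_3-1}{12\,Q^4}.
\]
The color trace in this expression is $g_s^2G^2/2$. Its Abelian version
$\Pi_{F^2}$ therefore follows from
$\langle\alpha_sG^2/\pi\rangle\to e^2F^2/2\pi^2$. With three transverse
components and a symmetry factor $1/2$,
\begin{equation}
 \delta{\cal L}_E=\frac32\int\frac{d^4Q}{(2\pi)^4}\,e^2\Pi_{F^2}\,d(Q^2)
 =\frac{e^2F^2}{16\pi^2}\,\frac a4\int_0^\infty\frac{dt}{t}\,
  (3I_2-2I_3-1)\,d(Q^2).
 \label{dL}
\end{equation}

The two contributions add up to $a\int(dt/t)\,[\frac14-\kappa(t)]\,d(Q^2)$,
where
\begin{equation}
 \kappa(t)=\frac{(1-y)(3+y)}{6}-\frac{3I_2(t)-2I_3(t)}{4}.
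 \label{kappa}
\end{equation}
This kernel has $\kappa(0)=1/4$ and falls as $-1/(3t)$ at large $t$. The
cutoff can thus be removed in the difference, which becomes
\begin{equation}
 [P_\ell(0)-P_{\ell'}(0)]_{1\gamma}=a\int_0^\infty\frac{dQ^2}{Q^2}
 \left[\kappa\Bigl(\frac{Q^2}{m_{\ell'}^2}\Bigr)
      -\kappa\Bigl(\frac{Q^2}{m_\ell^2}\Bigr)\right]d(Q^2).
 \label{onephoton}
\end{equation}
For $d=1$ this is a Frullani integral equal to $aL/4$, in agreement with
Eqs.~(\ref{twoloop}) and (\ref{quenched}).

At the next order we insert $d-1=a\sum_fp(Q^2/m_f^2)+a\,p_{\rm had}(Q^2)$,
where $f=e,\mu,\tau$ and
\[
 p_{\rm had}(Q^2)=\frac{Q^2}{3}\int\frac{R(s)\,ds}{s(s+Q^2)} .
\]
Here $R$ is the hadronic cross section ratio in $e^+e^-$ annihilation. Each
flavor now gives convergent integrals separately:
\begin{equation}
 H(r)=\int_0^\infty\frac{dt}{t}\,\kappa(t)\,p(t/r^2),\qquad
 h_\ell=\int_0^\infty\frac{dt}{t}\,\kappa(t)\,p_{\rm had}(t\,m_\ell^2).
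 \label{Hh}
\end{equation}
The expression for $h_\ell$ holds to all orders in the strong interaction.
The function $H$ is evaluated in Appendix A. With $\zeta_3=\zeta(3)$ and
\[
 H_0(L)=\frac{L^2}{24}-\frac{7L}{18}+\frac{\pi^2}{18}+\frac{101}{216},
\]
it satisfies
\begin{eqnarray}
 H(r)&=&H_0(-\ln r^2)-\frac{\pi^2}{6}r+\frac76r^2-\frac{\pi^2}{6}r^3
        +O(r^4\ln^2r),\qquad r\ll1,\nonumber\\
 H(1)&=&\frac{1025}{864}-\frac{\pi^2}{9}-\frac{7\zeta_3}{64},\nonumber\\
 H(r)&=&-\frac1{r^2}\left(\frac{\ln r^2}{45}+\frac4{75}\right)
        +O(r^{-4}\ln^2r),\qquad r\gg1.
 \label{Hexp}
\end{eqnarray}
Three-loop vacuum graphs with two masses have been calculated by other methods
for the running and decoupling of gauge couplings, both for hierarchical
masses~\cite{Steinhauser} and for an arbitrary ratio~\cite{Grozin}. The
kernel (\ref{kappa}) lets us treat hadrons in the same way as leptons.

At four loops we apply the sum rule (\ref{sumrule}) to Sturm's asymptotic
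polarization functions~\cite{Sturm}, which hold for
$m_e\ll m_\mu\ll m_\tau$. The subsets are listed in Appendix B. The one-loop
correction in $x_\ell=m_\ell^2/m_W^2$ is obtained in Appendix C. Adding all
terms, and writing $L_1=\ln(m_\mu^2/m_e^2)$ and $L_2=\ln(m_\tau^2/m_\mu^2)$,
we arrive at
\begin{eqnarray}
 \frac{T_\ell-T_{\ell'}}{T_0}&=&L+\frac{3a}{4}L
 +3a^2\left\{-\frac{L}{32}
   +\sum_{f=e,\mu,\tau}\left[H\Bigl(\frac{m_f}{m_{\ell'}}\Bigr)
                            -H\Bigl(\frac{m_f}{m_\ell}\Bigr)\right]
   +h_{\ell'}-h_\ell\right\}\nonumber\\
 &&+\,3a^3C_{\ell\ell'}+\rho(x_\ell)-\rho(x_{\ell'}),
 \label{main}
\end{eqnarray}
where
\begin{eqnarray}
 C_{e\mu}&=&U(L_1)+\Bigl(\sigma-\frac{23}{128}\Bigr)L_1,\qquad
 \sigma=\frac{11}{36}-\frac{2\zeta_3}{3},\nonumber\\
 C_{\mu\tau}&=&U(L_1+L_2)+U(L_2)-U(L_1)+V
               +\Bigl(2\sigma-\frac{23}{128}\Bigr)L_2,\nonumber\\
 U(L)&=&\frac{L^3}{108}-\frac{47L^2}{432}
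   +\Bigl(\frac{13}{18}-\frac{19\pi^2}{108}+\frac{2\pi^2\ln2}{9}
          +\frac{11\zeta_3}{48}\Bigr)L\nonumber\\
 &&-\frac{6145}{3888}+\frac{107\pi^2}{216}-\frac{22\pi^2\ln2}{27}
   +\frac{111\zeta_3}{64}-\frac{833\pi^4}{25920}\nonumber\\
 &&+\frac{31\pi^2\ln^22}{216}+\frac{17\ln^42}{216}
   +\frac{17}{9}{\rm Li}_4\Bigl(\frac12\Bigr),\nonumber\\
 V&=&\frac23L_1H_0(L_2)+\frac{L_2^3}{54}-\frac{7L_2^2}{27}
   +\Bigl(\frac{35}{81}+\frac{2\pi^2}{27}\Bigr)L_2
   -\frac{209}{324}-\frac{13\pi^2}{81}-\frac{\zeta_3}{3},\nonumber\\
 \rho(x)&=&\frac{3x(7-x)}{4(1-x)}+\frac{3x(1+2x)}{2(1-x)^2}\ln x .
 \label{coeffs}
\end{eqnarray}
At order $G_F$, Eq.~(\ref{main}) is complete through $a^2$. At order $a^3$ it
omits hadronic terms and powers of the lepton mass ratios. It also omits the
radiative corrections to $\rho$.

For the numerical values we use $\alpha^{-1}=137.035999$,
$m_\mu/m_e=206.7682827(46)$, $m_\mu=105.6583755$~MeV,
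$m_\tau=1776.93(9)$~MeV and $m_W=80.369$~GeV~\cite{PDG}. The leptonic part of
the braces in Eq.~(\ref{main}) equals $1.265$ for $e\mu$ and $4.035$ for
$\mu\tau$. The four-loop coefficients are $C_{e\mu}=-1.648$ and
$C_{\mu\tau}=11.21$.

The hadronic term is small, and we estimate it with a simple model. We take
narrow $\rho$, $\omega$ and $\phi$ mesons with weights
$3\pi\Gamma_{ee}/\alpha^2M$, and a continuum with $R=2.2$ above
$1.5$~GeV$^2$ and $R=3.6$ above $6$~GeV$^2$. The second step averages over
charmonium. With $Q^2$ in GeV$^2$,
\[
 p_{\rm had}=\frac{1.74\,Q^2}{Q^2+0.60}+\frac{0.22\,Q^2}{Q^2+1.04}
 +\frac{2.2}{3}\ln\Bigl(1+\frac{Q^2}{1.5}\Bigr)
 +\frac{1.4}{3}\ln\Bigl(1+\frac{Q^2}{6}\Bigr).
\]
This model gives about $6.6\times10^{-8}$ for the leading hadronic part of the
muon anomaly, to be compared with $7.13(6)\times10^{-8}$ in Ref.~\cite{WP}. We
assign it a 20\% error. The trapezoidal rule in $\ln t$, with step $\ln4$,
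then gives
\begin{equation}
 h_\mu=-0.051(10),\qquad h_\tau=-0.24(5),
\end{equation}
while $h_e$ is negligible. We assign 10\% to $\rho$, whose corrections are
expected to be a few times $a\ln x_\ell$. Both errors are estimates rather
than bounds. The omitted $a^3$ terms carry an extra factor of order $aL$
relative to their three-loop counterparts and should lie well inside these
errors. The contributions are shown in Table~\ref{tab}.

\begin{table}[t]
\caption{Contributions to the splittings in units of $T_0$. The errors in the
first row come from the lepton masses.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $(T_e-T_\mu)/T_0$ & $(T_\mu-T_\tau)/T_0$\\ \hline
one loop             & $10.66319752(4)$   & $5.64486(10)$\\
two loops            & $+0.01857651$      & $+0.0098340$\\
three loops, leptons & $+0.00002048$      & $+0.0000653$\\
three loops, hadrons & $-0.00000083(16)$  & $-0.0000031(8)$\\
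four loops, leptons  & $-0.00000006$      & $+0.0000004$\\ \hline
sum at order $G_F$   & $10.6817936(2)$    & $5.65476(10)$\\
$\rho(x_\ell)-\rho(x_{\ell'})$ & $+0.0000253(25)$ & $+0.00301(30)$\\ \hline
total                & $10.681819(3)$     & $5.6578(3)$
\end{tabular}
\end{ruledtabular}
\end{table}

Three features of the result are worth noting.
({\it i}) Varying $\mu$ from $m_e$ to $m_\mu$ in Eq.~(\ref{twoloop}) changes
$(T_e-T_\mu)/T_0$ by $a^2L_1^2/4=1.5\times10^{-4}$. The uncertainty of the
same order-$G_F$ quantity is now $2\times10^{-7}$.
({\it ii}) The leading logarithms, which follow from the running coupling
alone, are a poor guide. For $e\mu$ they give $L_1^2/24=4.74$ in place of
$1.265$, and $L_1^3/108=11.2$ in place of $-1.648$.
({\it iii}) The cancellation of hadronic effects in flavor differences, used
in Refs.~\cite{HT,TMPP}, ends at three loops. The remainder is
$3a^2T_0(h_{\ell'}-h_\ell)$.

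\begin{center}{\bf V. SUMMARY}\end{center}

At order $G_F$, the flavor-dependent part of the neutrino TDM is given to all
orders by the sum rule (\ref{sumrule}). Equation~(\ref{main}) adds to the
known two-loop result the complete three-loop term and the leptonic four-loop
term for hierarchical masses.

The measured value $1.1663787(6)\times10^{-5}$~GeV$^{-2}$~\cite{MuLan} absorbs
the $W$ propagator factor $1+3x_\mu/5$ in the muon decay
rate~\cite{Ferroglia}. The coefficient in Eq.~(\ref{fermi}) is therefore
$G_F=1.1663781(6)\times10^{-5}$~GeV$^{-2}$, which gives
$T_0=5.423084(3)\times10^{-35}$~cm$^2$ and
\begin{eqnarray}
 T_e-T_\mu&=&5.792840(3)\times10^{-34}\ {\rm cm}^2,\nonumber\\
 T_\mu-T_\tau&=&3.0683(2)\times10^{-34}\ {\rm cm}^2.
\end{eqnarray}
The one-loop values of Ref.~\cite{DK} are $5.783$ and $3.061$ in the same
units. Through Eq.~(\ref{matrix}), these two numbers give every transition
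moment and every difference of diagonal moments for any unitary mixing matrix.

We have not improved the flavor-independent part of the TDM. It is observable
only together with $Z$ exchange, and the sum is limited by hadronic
input~\cite{HT}. Mixing with heavy singlet neutrinos is not included. In
scattering on a real target, the exchange of several photons between the
lepton loop and the target is a separate, target-dependent effect. Finally,
the new corrections are far below present experimental
sensitivity~\cite{Review}.

\begin{center}{\bf APPENDIX A}\end{center}

We evaluate $H(r)$ by Mellin transformation in the strip $0<{\rm Re}\,z<1$.
Let $B(z)=\Gamma(1+2z)/\Gamma(1+z)^2$. For the first term of
Eq.~(\ref{kappa}), integration by parts gives
\[
 \int_0^\infty dt\,t^{z-1}\frac{(1-y)(3+y)}{6}
 =\frac1{3z}\int_0^1dy\,\frac{y^{2z}(1+y)}{(1-y)^z}
 =\frac{\pi}{\sin\pi z}\,\frac{B(z)}{2+z}.
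\]
For the second term we substitute $w=t\,x(1-x)$ and use
\[
 \int_0^\infty dw\,w^{z-1}\frac{1+3w}{(1+w)^3}=\frac{\pi(1-z^2)}{\sin\pi z},
 \qquad
 \int_0^1\frac{dx}{[x(1-x)]^z}=\frac1{(1-2z)B(-z)}.
\]
The transform of the kernel is therefore
\begin{equation}
 \tilde\kappa(z)=\frac{\pi}{\sin\pi z}
 \left[\frac{B(z)}{2+z}-\frac{1-z^2}{4(1-2z)B(-z)}\right]
 =\frac1{4z}-\frac34+\Bigl(\frac{\pi^2}6-\frac58\Bigr)z+\dots
 \label{mellin}
\end{equation}
The Mellin representation of the logarithm in Eq.~(\ref{p}) gives
\[
 p(t)=\int\frac{dz}{2\pi i}\,t^z\,\frac{\pi}{z\sin\pi z}\,
 \frac{1+z}{(1+2z)(3+2z)B(z)} .
\]
Since $B(z)B(-z)=\tan(\pi z)/\pi z$, the gamma functions drop out of the
product:
\begin{eqnarray}
 H(r)&=&\int\frac{dz}{2\pi i}\,r^{-2z}
 \left[\frac{\pi^2u(z)}{\sin^2\pi z}
      +\frac{\pi^3v(z)\cos\pi z}{\sin^3\pi z}\right],\label{MB}\\
 u(z)&=&\frac{1+z}{z(2+z)(1+2z)(3+2z)},\qquad
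 v(z)=-\frac{(1+z)^2(1-z)}{4(1-4z^2)(3+2z)} .\nonumber
\end{eqnarray}
This is exact for all $r>0$. For $r<1$ we close the contour to the left. The
poles at $z=0,-\frac12,-1,-\frac32$ give, in this order, the four terms in the
first line of Eq.~(\ref{Hexp}). For $r\ge1$ we close it to the right and find
\[
 H(r)=-\sum_{n=1}^\infty\left[\frac{d}{dz}\bigl(u\,r^{-2z}\bigr)
 +\frac12\frac{d^2}{dz^2}\bigl(v\,r^{-2z}\bigr)\right]_{z=n}.
\]
The term $n=1$ is the third line of Eq.~(\ref{Hexp}). At $r=1$, partial
fractions give $-\sum u'(n)=259/216-\pi^2/9$ and
$-\frac12\sum v''(n)=-11/864-7\zeta_3/64$. Their sum is the second line.

\begin{center}{\bf APPENDIX B}\end{center}

Reference~\cite{Sturm} writes the on-shell self-energy as
$(a/4)\sum_ka^k\Pi^{(k)}$. A four-loop subset $\Pi\equiv\Pi^{(3)}$ thus
contributes $-a^3\Pi/4$ to the $\Delta_\ell$ of its outer lepton. The
subscripts $l$, $F$ and $h$ denote an inner lepton that is lighter than, equal
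to, or heavier than the outer one. We use Eqs.~(26)--(34) of that paper.

When at least one inner lepton is heavier than the outer one, the result
depends only on the inner masses. These functions are $\Pi_h$, $\Pi_{hh}$ and
$\Pi_{Fh}=\Pi_{j\tau}$. For each choice of inner leptons we subtract the
corresponding function from all three flavors, which leaves the differences
unchanged. The combinations $\Pi_F-\Pi_h$ and $\Pi_{FF}-\Pi_{hh}$ are then pure
numbers. They occur once for each flavor and cancel.

In the remaining combinations, let $L$ be the logarithm of the squared ratio
of the outer mass to the lighter inner mass. Put $l=\ln2$ and
$a_4={\rm Li}_4(1/2)$. All dependence on $Q^2$ cancels, as
Eq.~(\ref{sumrule}) requires, and we obtain
\begin{eqnarray*}
 \frac{\Pi_l-\Pi_h}{4}&=&\frac{L^2}{48}
 -\Bigl(\frac{41}{144}+\frac{5\pi^2}{36}-\frac{2\pi^2l}{9}
        -\frac{29\zeta_3}{96}\Bigr)L
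 -\frac{91}{864}+\frac{107\pi^2}{216}-\frac{22\pi^2l}{27}\\
 &&+\frac{803\zeta_3}{576}-\frac{1519\pi^4}{51840}+\frac{65\pi^2l^2}{432}
   +\frac{31l^4}{432}+\frac{31a_4}{18},\\
 \frac{\Pi_{ll}-\Pi_{hh}}{4}&=&\frac{L^3}{108}-\frac{7L^2}{54}
 +\Bigl(\frac{35}{162}+\frac{\pi^2}{27}\Bigr)L
 -\frac{439}{972}-\frac{13\pi^2}{162},\\
 \frac{\Pi_{Fl}-\Pi_{Fh}}{4}&=&
 \Bigl(\frac{1025}{1296}-\frac{2\pi^2}{27}-\frac{7\zeta_3}{96}\Bigr)L
 -\frac{2653}{2592}+\frac{13\pi^2}{162}+\frac{49\zeta_3}{144}\\
 &&-\frac{49\pi^4}{17280}-\frac{\pi^2l^2}{144}+\frac{l^4}{144}+\frac{a_4}{6}.
\end{eqnarray*}
Their sum is $U(L)$. For an outer $\tau$ with inner $e$ and $\mu$ loops, the
same subtraction gives $(\Pi_{e\mu}-\Pi_{Fh})/4=V$. Up to a common term, these
graphs therefore contribute to $-\Delta_\ell/a^3$ the amounts
\[
 0\quad(\ell=e),\qquad U(L_1)\quad(\ell=\mu),\qquad
 U(L_1+L_2)+U(L_2)+V\quad(\ell=\tau).
\]

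In the singlet graphs the external vertices lie on different loops, of flavors
$\ell$ and $f$. They contribute $\sigma\ln[Q^2/\max(m_\ell^2,m_f^2)]$ to
$\Delta_\ell/a^3$, plus a constant that depends only on whether
$f=\ell$~\cite{BCKS,Sturm}. The sum over $f$ leaves $\sigma L_1$ in the $e\mu$
difference and $2\sigma L_2$ in the $\mu\tau$ difference. Together with the
last term of Eq.~(\ref{quenched}), this gives $C_{e\mu}$ and $C_{\mu\tau}$.

These expressions provide independent tests of the kernel (\ref{kappa}). In
Eq.~(\ref{onephoton}), a second, much lighter bubble multiplies the three-loop
integral by two thirds of its large logarithm. Accordingly, the coefficient of
$L$ in $(\Pi_{Fl}-\Pi_{Fh})/4$ is $\frac23H(1)$, and that of $L_1$ in $V$ is
$\frac23H_0(L_2)$. For two equal light bubbles, the expansion (\ref{mellin})
predicts
\[
 \frac{\lambda^3}{108}-\frac{\lambda^2}{12}
 +\frac29\Bigl(\frac{\pi^2}6-\frac58\Bigr)\lambda+{\rm const},\qquad
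 \lambda=L-\frac53,
\]
which reproduces all the logarithms of $(\Pi_{ll}-\Pi_{hh})/4$. As a check of
the bookkeeping, the nonsinglet parts of $C_{e\mu}$ and $C_{\mu\tau}$ are
$3.64$ and $16.80$. They agree with the differences between the columns of
Table~1 of Ref.~\cite{Sturm}.

\begin{center}{\bf APPENDIX C}\end{center}

One-loop terms of order $x_\ell$ in neutrino scattering were studied in
Ref.~\cite{Botella}. For the source (\ref{source}) there are no box graphs,
and the terms we need follow from the Inami--Lim functions~\cite{IL}. In the
't~Hooft--Feynman gauge, the $Z$, photon and gluon vertices for $s\to d$ are
given, up to terms independent of the internal mass, by~\cite{BBL}
\begin{eqnarray*}
 C_0&=&\frac x8\left[\frac{6-x}{1-x}+\frac{(2+3x)\ln x}{(1-x)^2}\right],\\
 D_0&=&-\frac49\ln x+\frac{19x^3-25x^2}{36(1-x)^3}
       +\frac{x^2(5x^2-2x-6)}{18(1-x)^4}\ln x,\\
 E_0&=&-\frac23\ln x+\frac{x(18-11x-x^2)}{12(1-x)^3}
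       +\frac{x^2(15-16x+4x^2)}{6(1-x)^4}\ln x .
\end{eqnarray*}
A current with zero weak isospin couples to the gauge-independent combination
$4C_0+D_0$~\cite{BBL}.

After the reflection $(T_3,Y)\to(-T_3,-Y)$, the lepton doublet differs from
the quark doublet only in that both charges are larger by $1/3$. This shift
adds a coupling to a conserved vector current under which the $W$ is neutral,
as it is under color. It leaves the $Z$ vertex at $q=0$ unchanged and replaces
$D_0$ by
\[
 D_0+\frac13E_0=-\frac23\ln x+\frac{x}{2(1-x)}+\frac{x^2\ln x}{2(1-x)^2}.
\]
The overall normalization is fixed by the logarithm in Eq.~(\ref{oneloop}).
Up to a flavor-independent constant,
\[
 \frac{T_\ell}{T_0}=\frac32\Bigl(4C_0+D_0+\frac13E_0\Bigr)
 =-\ln x_\ell+\rho(x_\ell),
\]
with $\rho$ as in Eq.~(\ref{coeffs}).

\end{document}
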